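\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Regularity of optimal partitions for polyharmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a regularity theory for partitions that minimize the sum of the first Dirichlet eigenvalues of $(-\Delta)^m$, $m\ge2$, without symmetry assumptions. In the plane we prove the optimal $C^{m-1,1}$ regularity of the eigenfunctions and a reflection law, and we show that the interface is a $C^{1,\alpha}$ curve wherever the derivatives of order $m$ do not vanish. For clamped plates it is such a curve outside a relatively closed, nowhere dense subset. In every dimension we prove that flat interfaces are $C^{1,\alpha}$ and, for $m=2$, that the eigenfunctions have H\"older continuous gradients. The theory applies to limiting profiles of critical polyharmonic systems with a two-dimensional orbit space.
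\end{abstract}

\section{Introduction}

Consider the optimal partition problem
\begin{equation}\label{op}
\inf\Big\{\sum_{i=1}^\ell\lambda(\omega_i):\ \omega_i\subset\Omega\text{ open, nonempty and pairwise disjoint}\Big\},
\qquad \lambda(\omega):=\min_{0\ne v\in H^m_0(\omega)}\frac{\int|D^mv|^2}{\int v^2},
\end{equation}
where $m,N,\ell\ge2$, $\Omega\subset\R^N$ is a bounded Lipschitz domain, and $D^mv$ is the tensor of all derivatives of order $m$. Thus $\lambda(\omega)$ is the first Dirichlet eigenvalue of $(-\Delta)^m$. For $m=N=2$ it gives the fundamental tone of a clamped plate. Our aim is to determine the regularity of the eigenfunctions of an optimal partition and of the interfaces between them.

We need some terminology. Problem \eqref{op} has a solution (Proposition \ref{prop:exist}). Take any solution, and let $u=(u_1,\dots,u_\ell)$ consist of $L^2$-normalized first eigenfunctions, extended by zero. The \emph{free boundary} $Z=Z(u)$ is the set of points of $\Omega$ that lie in the supports of at least two components. The \emph{cells} are the sets $\Omega_i:=(\Omega\cap\supp u_i)\smallsetminus Z$. We shall see that the cells form an optimal partition with the same eigenfunctions, and that $Z=\Omega\cap\bigcup_i\partial\Omega_i$.

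Fix any $\alpha\in(0,1)$. A point $z\in Z$ is \emph{regular} if, near $z$, the set $Z$ is a $C^{1,\alpha}$ hypersurface, its two closed sides are the supports of two components $u_i,u_j$, and all other components vanish. A regular point is \emph{nondegenerate} if, near it, $u_i$ and $u_j$ are of class $C^m$ up to $Z$ from their respective sides and satisfy the reflection law
\[
|D^mu_i|=|D^mu_j|>0\qquad\text{on }Z.
\]
Our main result is the following.

\begin{theorem}\label{thm:plane}
Let $N=2$ and $m\ge2$.
\begin{itemize}
\item[$(a)$] $u\in C^{m-1,1}_{\rm loc}(\Omega)$.
\item[$(b)$] $|D^mu|$ coincides a.e. with a function $p$ that is continuous in $\Omega$.
\item[$(c)$] Every point of $Z$ where $p>0$ is a nondegenerate regular point.
\item[$(d)$] If $m=2$, the regular points form a relatively open and dense subset of $Z$.
\end{itemize}
\end{theorem}

Statement $(a)$ is optimal, because $D^mu_i$ jumps at each nondegenerate point of $\partial\Omega_i$. The model for such a point is
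\[
F:=\big(x_N^m\one_{\{x_N>0\}},\ x_N^m\one_{\{x_N<0\}},\ 0,\dots,0\big).
\]
Our second result holds in every dimension.

\begin{theorem}\label{thm:all}
Let $N\ge2$.
\begin{itemize}
\item[$(a)$] If $m=2$, then $u\in C^{1,\alpha_N}_{\rm loc}(\Omega)$, where $\alpha_N:=\frac12\big(\sqrt{(N-2)^2+4}-(N-2)\big)$.
\item[$(b)$] For each $m\ge2$ there is $\eps_1=\eps_1(m,N,\ell,\alpha)>0$, and for each $z\in Z$ there is $r_0>0$, with the following property. Suppose that, after a rotation, a permutation of the components and changes of their signs, $\|c\,u(z+r\,\cdot)-F\|_{L^2(B_1)}\le\eps_1$ for some $c>0$ and $r<r_0$. Then $z$ is a nondegenerate regular point.
\end{itemize}
\end{theorem}

The proofs are local, and they apply to the critical problem of Clapp, Fern\'andez and Salda\~na \cite{CFS}. Let $n>2m$ and $q:=\frac{2n}{n-2m}$. Let $\|v\|_*^2:=\int_{\S^n}v\mathscr P^mv$, where $\mathscr P^m=\prod_{k=1}^m\big(-\Delta_{\S^n}+\frac{(n-2k)(n+2k-2)}4\big)$ is the conformal operator of order $2m$. Take $\Gamma:=O(n_1)\times O(n_2)\times O(n_3)$ with $n_i\ge2$ and $n_1+n_2+n_3=n+1$, and consider
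\begin{equation}\label{crit}
\inf\Big\{\frac mn\sum_{i=1}^\ell\|v_i\|_*^2:\ 0\neq v_i\in H^m(\S^n)\text{ is $\Gamma$-invariant},\ \|v_i\|_*^2=\int_{\S^n}|v_i|^q,\ v_iv_j=0\text{ for }i\ne j\Big\}.
\end{equation}
As the coupling parameters tend to $-\infty$, least energy $\Gamma$-invariant solutions of the competitive system in \cite{CFS} converge, along a subsequence, to a minimizer of \eqref{crit}. Indeed, this part of the proof of \cite[Theorem 1.2]{CFS} only needs invariant functions with disjoint supports and the compact embedding of invariant functions into $L^q$, which follows from \cite{HV}. The orbit map $(x_1,x_2,x_3)\mapsto(|x_1|,|x_2|,|x_3|)$ sends $\S^n$ onto a triangle in $\S^2$. We identify its interior with a planar domain $\cT$ by stereographic projection.

\begin{theorem}\label{thm:crit}
Let $u:\cT\to\R^\ell$ represent a minimizer of \eqref{crit}. Then statements $(a)$, $(b)$ and $(c)$ of Theorem \ref{thm:plane} hold in $\cT$, for some $\alpha\in(0,1)$.
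\end{theorem}

For the Laplacian, the Lipschitz continuity of the eigenfunctions and the regularity of the interfaces are due to Conti, Terracini and Verzini \cite{CTV}, Caffarelli and Lin \cite{CL}, and Tavares and Terracini \cite{TT}. See \cite{CPT} for the Yamabe equation. That theory rests on truncations, the maximum principle, and the monotonicity formulas of Almgren and of Alt, Caffarelli and Friedman. The authors of \cite{CFS} regarded a higher-order version of this machinery as out of reach. They described the optimal partition for the group $O(n_1)\times O(n_2)$. There the orbit space is an interval, so the interfaces are orbits. The later papers \cite{FPT,ChFS} also have a one-dimensional orbit space. We know of no earlier regularity theorem for the interfaces of a polyharmonic partition whose shape is not imposed by symmetry.

The linear theory does not give these results. On arbitrary planar domains it bounds the derivatives of order $m-1$ \cite{MM}, and those of order $m$ are in general unbounded at reentrant corners. For $\Delta^2$, the weighted positivity that gives boundedness of solutions on arbitrary domains requires $N\le7$ \cite{M}. Higher-order free boundary problems with a volume term are better understood. De Philippis, Hirsch and Nahon \cite{DHN} proved their optimal regularity, and Lamboley and Nahon \cite{LN} studied the planar fourth-order free boundary. There the volume term controls the distance from a minimizer to its polyharmonic replacement. Problem \eqref{op} has no such term, and its solutions obey no a priori lower bound.

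Our proofs have four ingredients.
\begin{enumerate}
\item Every nonzero blow-up limit at a free boundary point has at least two components. This plays the role of the clean-up lemma of \cite{CL}.
\item The variation generated by $x_N\partial_N-m$ leaves $F$ fixed and is coercive at top order. This gives an excess decay argument in the manner of De Giorgi.
\item The variation generated by $x\cdot\nabla-\gamma$ gives an integrated inequality of Weiss type \cite{W}. In the plane it holds, for every order, up to the critical homogeneity $\gamma=m$. For $m=2$, related formulas were found by Chang, Wang and Yang \cite{CWY} for $\gamma=0$, and by Dipierro, Karakhanyan and Valdinoci \cite{DKV} for $\gamma=N=2$; see also \cite{LN}. The use of logarithmic coordinates follows \cite{M,MM}.
\item For plates, an entirely degenerate interface is the free boundary of a second-order segregation problem. We prove this by a third variation of the energy and a blow-up at density points, the latter inspired by Kenig, Preiss and Toro \cite{KPT}.
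\end{enumerate}

The theory remains less complete than for $m=1$. We do not estimate the dimension of the singular set, and we do not prove that the closed cells cover $\Omega$. The density of regular points for $m\ge3$ and the optimal regularity for $N\ge3$ also remain open.

Section \ref{sec:comp} introduces a class of almost minimizers. Sections \ref{sec:flat} and \ref{sec:growth} treat flat interfaces and the growth at the free boundary for this class. In Section \ref{sec:appl} we apply these results to \eqref{op} and \eqref{crit}, and in Section \ref{sec:deg} we prove Theorem \ref{thm:plane}$(d)$. Two linear lemmas are proved in the Appendix.

\section{Almost minimizers and compactness}\label{sec:comp}

Let $\Sigma:=\{y\in\R^\ell:y_iy_j=0\text{ for }i\ne j\}$. We write
\[
E(u;U):=\int_U|D^mu|^2,\qquad T_{x,r}u:=u(x+r\,\cdot),\qquad T_r:=T_{0,r},\qquad \cE(x,r):=\|T_{x,r}u\|_{H^m(B_1)}^2 .
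\]
For $u\in H^m(U;\Sigma)$ we define the relatively closed set $Z(u)\subset U$ as above, and we put $\bar u:=u_1+\dots+u_\ell$. The derivatives of $u_i$ up to order $m$ vanish a.e. on $\{u_i=0\}$. So the integral quadratic forms used below take the same value on $u$ and on $\bar u$.

If $u\in H^m(J;\Sigma)$ and $J$ is an interval or a circle, then $u\in C^{m-1}$, and
\begin{equation}\label{jets}
\text{the open sets }O_i:=\{(u_i,u_i',\dots,u_i^{(m-1)})\ne0\}\text{ are pairwise disjoint},
\end{equation}
because the zeros of $u_i$ in $O_i$ are isolated.

Fix $\Lambda\ge1$ and $\delta\ge0$. Constants may depend on $m,N,\ell,\Lambda,\delta$.

\begin{definition}
Let $U$ be bounded and open, and let $\eps\in(0,1]$. A map $u\in H^m(U;\Sigma)$ belongs to $\cM_\eps(U)$ if, for each ball $B_r(x)\subset U$, the map $w:=T_{x,r}u$ satisfies:
\begin{itemize}
\item[\rm(A1)] $\|w_i\|_{H^m(B_{1/2})}\le\Lambda\|w_i\|_{L^2(B_1)}$ for each $i$;
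\item[\rm(A2)] $E(w;B_1)\le E(v;B_1)+\eps^2r^{2\delta}\|w\|^2_{H^m(B_1)}$ for all $v\in H^m(B_1;\Sigma)$ with $v-w\in H^m_0(B_1)$;
\item[\rm(A3)] $\|w\|_{C^{m+1}(B_{1/2})}\le\Lambda\|w\|_{L^2(B_1)}$ if $B_r(x)\cap Z(u)=\emptyset$.
\end{itemize}
\end{definition}

The class is invariant under rigid motions, multiplication by constants, permutations of the components and changes of their signs. Moreover, $T_{x,r}u\in\cM_{\eps r^\delta}(B_1)$ if $r\le1$.

We call $(u^k)$ an \emph{approximating sequence with limit $u$} if $u^k\in\cM_{\eps_k}(B_1)$, $\eps_k\to0$, and $u^k\rightharpoonup u$ in $H^m_{\rm loc}(B_1)$. The limit takes values in $\Sigma$. By (A1), a bound in $L^2(B_1)$ is enough to extract such a limit.

Let $X\in C_c^\infty(B_1;\R^N)$, $\eta\in C_c^\infty(B_1)$ and $Y:=X\cdot\nabla+\eta$. For smooth $w$ put $I_Y(w):=\int D^mw\cdot D^m(Yw)$. An integration by parts gives
\begin{equation}\label{IY}
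I_Y(w)=\int\Big[\big(\eta-\tfrac12\operatorname{div}X\big)|D^mw|^2+m\sum_{j,h}\partial_jX_h\,D^{m-1}\partial_jw\cdot D^{m-1}\partial_hw+R(w)\Big],
\end{equation}
where each term of $R(w)$ is the product of a test function, a derivative of $w$ of order $m$, and one of lower order. We use \eqref{IY} to define $I_Y$ on $H^m_{\rm loc}(B_1)$. We write $I_\eta$ if $X=0$.

\begin{lemma}\label{lem:var}
If $u\in\cM_\eps(B_1)$, then $|I_Y(u)|+\sum_i|I_\eta(u_i)|\le C\eps\|u\|^2_{H^m(B_1)}$, where $C$ depends on the $C^{m+2}$-norms of $X$ and $\eta$.
\end{lemma}

\begin{proof}
For small $|t|$ the map $v=(1+t\eta)\,u\circ(\mathrm{id}+tX)$ is admissible in (A2). A change of variables gives $E(v;B_1)=E(u;B_1)+2tI_Y(u)+O(t^2)\|u\|_{H^m}^2$. Take $t=\pm c\eps$. For the second term, multiply only $u_i$ by $1+t\eta$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $(u^k)$ be an approximating sequence with limit $u$. Suppose that $u_2=\dots=u_\ell=0$ in a domain $V\subset B_1$.
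\begin{itemize}
\item[$(i)$] $\Delta^mu_1=0$ in $V$.
\item[$(ii)$] If $u_1\not\equiv0$ in $V$ and $\cK\subset V$ is compact, then $u^k_2=\dots=u_\ell^k=0$ a.e. in $\cK$ for large $k$.
\end{itemize}
Consequently, for any approximating sequence with $0\in Z(u^k)$ for all $k$, either the limit vanishes in $B_\rho$ or it has at least two nontrivial components there. Here $\rho\le1$ is arbitrary.
\end{lemma}

\begin{proof}
We write $w'=(w_2,\dots,w_\ell)$ and $\|\cdot\|=\|\cdot\|_{L^2(B_1)}$.

$(i)$: By (A1), $(u^k)'\to0$ in $H^m_{\rm loc}(V)$. Take balls $B'\Subset B\Subset V$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ in $B'$. Let $h^k$ be $u_1^k$ with its values in $B'$ replaced by the $m$-harmonic function having the same Dirichlet data. Then $(h^k,(1-\chi)(u^k)')$ is a competitor in $B$. So (A2) gives
\[
E(u_1^k-h^k;B')=E(u^k_1;B')-E(h^k;B')\to0,
\]
and $(i)$ follows.

$(ii)$: Since $u_1$ is analytic, there is an integer $\nu\geq0$ such that its Taylor polynomial of degree $\nu$ is nonzero at every point of $\cK$. Hence $\|T_{x,r}u\|\ge cr^\nu$ for $x\in\cK$ and small $r$. Put $\mu:=\nu+\frac12$ and fix $\rho<\dist(\cK,\partial V)$. For all small $\tau\in(0,\frac12)$ we have
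\begin{equation}\label{start}
\|T_{x,\tau\rho}u\|\ge2\tau^\mu\|T_{x,\rho}u\|\qquad\text{for all }x\in\cK,
\end{equation}
and every $m$-harmonic $h\in L^2(B_1)$ satisfies
\begin{equation}\label{three}
\|T_\tau h\|\ge\tau^\mu\|h\|\quad\Longrightarrow\quad\|T_{\tau^2}h\|\ge2\tau^\mu\|T_\tau h\|.
\end{equation}
To check \eqref{three}, write $h=P+R$, where $P$ is the Taylor polynomial of degree $\nu$ at $0$. Then $|R|\le C|x|^{\nu+1}\|h\|$ in $B_{1/2}$. The hypothesis gives $\|T_\tau R\|\le C\tau^{1/2}\|T_\tau h\|$ and $\|T_{\tau^2}R\|\le C\tau^{\nu+3/2}\|T_\tau h\|$, whereas $\|T_{\tau^2}P\|\ge c\tau^\nu\|T_\tau P\|$. Fix such a $\tau$.

We claim that there is $\eps>0$ such that, if $w\in\cM_\eps(B_1)$ and
\begin{equation}\label{hyp}
\|T_\tau w\|\ge\tau^\mu\|w\|,\qquad\|w'\|\le\eps\|w\|,
\end{equation}
then
\begin{equation}\label{concl}
\|T_{\tau^2}w\|\ge\tau^\mu\|T_\tau w\|,\qquad\|T_\tau w'\|\le\tau^\mu\|w'\|.
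\end{equation}
Otherwise there is an approximating sequence of counterexamples $w^k$ with $\|w^k\|=1$. By $(i)$ its limit is $(h,0,\dots,0)$, where $h$ is $m$-harmonic, $\|h\|\le1$ and $\|T_\tau h\|\ge\tau^\mu$. So \eqref{three} gives the first inequality in \eqref{concl} for large $k$. As $h\ne0$ a.e., the measure of $\{(w^k)'\ne0\}\cap B_{1/2}\subset\{w_1^k=0\}$ tends to zero. The H\"older and Sobolev inequalities and (A1) give $\|(w^k)'\|_{L^2(B_{1/2})}\le o(1)\|(w^k)'\|$. This yields the second inequality, and proves the claim.

By \eqref{concl}, $T_\tau w$ again satisfies \eqref{hyp}. Iterating, we get $\|T_{\tau^j}w'\|\to0$ as $j\to\infty$. By \eqref{start}, once $k$ is large this applies to $w=T_{x,\rho}u^k$ for all $x\in\cK$. Lebesgue's differentiation theorem gives $(ii)$.
\end{proof}

\begin{lemma}\label{lem:hole}
There are $\eps_0,\sigma\in(0,\frac12)$ and $C$ such that, if $u\in\cM_{\eps_0}(B_1)$ and $0\in Z(u)$, then
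\[
\cE(0,1)\le CE(u;B_1),\qquad\cE(0,r)\le Cr^{2m-N+2\sigma}\cE(0,1)\quad\text{for }r\le1.
\]
\end{lemma}

\begin{proof}
We claim that, for some $k\ge3$ and $\eps_0=1/k$, all such $u$ satisfy $\cE(0,1)\le kE(u;B_1\smallsetminus B_{1/k})$. Otherwise there is an approximating sequence with $0\in Z(u^k)$, $\|u^k\|_{H^m(B_1)}=1$ and $E(u^k;B_1\smallsetminus B_{1/k})\to0$. Its limit is a polynomial with values in $\Sigma$, so it has at most one nontrivial component. By Lemma \ref{lem:clean} it is zero. Thus $u^k\to0$ in $H^{m-1}(B_1)$ and, by (A1), in $H^m(B_{1/2})$. Hence $u^k\to0$ in $H^m(B_1)$, a contradiction.

The claim gives the first estimate. It also gives $E(u;B_{r/k})\le(1-\frac1k)E(u;B_r)$ for $r\le1$, and the second estimate follows by iteration.
\end{proof}

Let $u\in\cM_{\eps_0}(U)$, let $\cK\subset U$ be compact, and put $d:=\dist(\cdot,Z)$. For small $r$, cover $\cK\cap\{d<r\}$ by balls of radius $2r$ centered on $Z$, with bounded overlap. The first estimate of Lemma \ref{lem:hole} gives
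\begin{equation}\label{hardy}
\sum_{j=0}^mr^{2j-2m}\int_{\cK\cap\{d<r\}}|D^ju|^2\le C\int_{U\cap\{d<2r\}}|D^mu|^2 .
\end{equation}
In particular $u=0$ a.e. on $Z$. It follows that $Z$ has empty interior, and that the right-hand side of \eqref{hardy} tends to zero with $r$.

\section{Regularity of flat interfaces}\label{sec:flat}

In this section and the next we assume that $\delta>0$, and we fix $0<\alpha<\min\{1,\delta/2\}$. Constants may also depend on $\alpha$. We write $x=(x',x_N)$.

\begin{theorem}\label{thm:flat}
There are $\eps_1>0$ and $C$ with the following property. If $u\in\cM_{\eps_1}(B_1)$ and $\|u-F\|_{L^2(B_1)}\le\eps_1$, then, in $Q:=\{|x'|<\frac18,\ |x_N|<\frac18\}$, the set $Z$ is a $C^{1,\alpha}$ graph consisting of nondegenerate regular points. Moreover, $\cE(z,r)\le Cr^{2m}$ for $z\in Z\cap Q$ and $r\le\frac14$.
\end{theorem}

The linearized problem is to find $\phi\in H^m_{\rm loc}(B_1)$ such that
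\begin{equation}\label{lin}
\begin{cases}
\partial_N^j\phi=0\ \text{ on }\{x_N=0\},& 0\le j\le m-2,\\
\int D^m\phi\cdot D^m(x_N^{m-1}\zeta)=0,&\zeta\in C_c^\infty(B_1).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:lin}
Let $u^k\in\cM_{\eps_k}(B_1)$ be an approximating sequence with limit $F$, and let $l_k=x_N+c_k$ with $c_k\to0$. Let $\kappa_k>0$ satisfy $\eps_k/\kappa_k^2\to0$, and either $\kappa_k\to0$ or $\kappa_k\equiv1$. If
\[
\phi^k:=(\bar u^k-l_k^m)/\kappa_k\rightharpoonup\phi\quad\text{in }H^m_{\rm loc}(B_1),
\]
then $\phi$ solves \eqref{lin} and the convergence is strong in $H^m_{\rm loc}(B_1)$.
\end{lemma}

\begin{proof}
The tensor $D^m(l_k^m)$ is constant, so it is orthogonal to $D^m$ of every test function. Expanding $I_Y(u^k)=I_Y(l_k^m+\kappa_k\phi^k)$ and using Lemma \ref{lem:var}, we get
\begin{equation}\label{expand}
\kappa_k\int D^m\phi^k\cdot D^m(Yl_k^m)+\kappa_k^2I_Y(\phi^k)=O(\eps_k)=o(\kappa_k^2).
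\end{equation}

\emph{Step 1: $\phi$ solves \eqref{lin}.} If $\kappa_k\equiv1$, then $\phi=0$. So let $\kappa_k\to0$. The choice $Y=\zeta\partial_N$ in \eqref{expand} gives the second line of \eqref{lin}.

Along a subsequence, on almost every vertical line, $u^k\to F$ locally uniformly and $\phi^k\to\phi$ locally in $C^{m-2}$. By Fatou's lemma, on almost every such line a further subsequence of $(\phi^k)$ is bounded in $H^m\subset C^{m-1}$ near $x_N=0$. By \eqref{jets} and connectedness, the line contains points $y_k$ with $(y_k)_N\to0$ at which $\partial_N^ju^k=0$ for all $j\le m-1$. At $y_k$ we have $\kappa_k\partial_N^j\phi^k=-\frac{m!}{(m-j)!}l_k^{m-j}$. Therefore, along the last subsequence,
\[
|\partial_N^j\phi^k(y_k)|\le|l_k(y_k)|\,|\partial_N^{m-1}\phi^k(y_k)|\to0\qquad\text{for }j\le m-2.
\]
This proves the first line of \eqref{lin}.

\emph{Step 2: convergence away from $\{x_N=0\}$.} Let $B\Subset B_1\smallsetminus\{x_N=0\}$ be a ball. By Lemma \ref{lem:clean}, $u^k$ has only one nontrivial component in $B$ for large $k$. By (A2), $\phi^k$ differs from its $m$-harmonic replacement in $B$ by $O(\eps_k/\kappa_k)=o(1)$ in $H^m(B)$. Interior estimates give strong convergence in $H^m_{\rm loc}(B)$.

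\emph{Step 3: no energy concentrates on $\{x_N=0\}$.} Let $0\le\zeta\in C_c^\infty(B_1)$ and $Y:=\zeta(x_N\partial_N-m)$. The operators $\zeta(l_k\partial_N-m)$ annihilate $l_k^m$, and their coefficients converge smoothly to those of $Y$. Using them in \eqref{expand}, we get $I_Y(\phi^k)\to0$. By Lemma \ref{lem:A1}, $\phi\in H^{m+1}_{\rm loc}$ and $Y\phi$ is an admissible test function, so $I_Y(\phi)=0$. As $\psi^k:=\phi^k-\phi\rightharpoonup0$, it follows that $I_Y(\psi^k)\to0$. On the other hand, \eqref{IY} gives
\[
I_Y(\psi^k)=\int\zeta\Big(m|D^{m-1}\partial_N\psi^k|^2-(m+\tfrac12)|D^m\psi^k|^2\Big)+O\Big(\int|x_N||\nabla\zeta||D^m\psi^k|^2\Big)+o(1).
\]
The middle term tends to zero by Step 2. The first is at most $-\frac12\int\zeta|D^m\psi^k|^2$. Hence $\psi^k\to0$ in $H^m_{\rm loc}(B_1)$.
\end{proof}

For an affine function $l$ put $F_l:=(l^m\one_{\{l>0\}},l^m\one_{\{l<0\}},0,\dots,0)$. Fix $c_0>0$ smaller than both numbers $\|l^m\|_{L^2(B_1\cap\{\pm l>0\})}$ for all $l$ with $|\nabla l|=1$ and $|l(0)|\le\frac12$. For such an $l$ we call the pair $(u,l)$ \emph{$\kappa$-flat} if
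\[
u\in\cM_{\kappa^{\delta/\alpha}}(B_1),\qquad0\in Z(u),\qquad\|u-F_l\|_{L^2(B_1)}\le c_0,\qquad\|\bar u-l^m\|_{H^m(B_1)}\le\kappa .
\]

\begin{lemma}\label{lem:improve}
There are $\tau,\kappa_0\in(0,\frac12)$ and $C_1$ with the following property. If $(u,l)$ is $\kappa$-flat and $\kappa\le\kappa_0$, then there is an affine $\tilde l$ with $\|\tilde l-l\|_{L^\infty(B_1)}\le C_1\kappa$ such that $(a^{-m}T_\tau u,\,a^{-1}T_\tau\tilde l)$ is $\tau^\alpha\kappa$-flat, where $a:=\tau|\nabla\tilde l|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A1} there is $C_1$ such that, for each solution $\phi$ of \eqref{lin} with $\|\phi\|_{H^m(B_1)}\le1$, some affine function $A$ satisfies
\begin{equation}\label{taylor}
\|A\|_{L^\infty(B_1)}\le C_1,\qquad\|T_\tau(\phi-x_N^{m-1}A)\|_{H^m(B_1)}\le C_1\tau^{m+1}\quad\text{for all }\tau<\tfrac12 .
\end{equation}
Fix $\tau$ with $C_1\tau\le\frac12\tau^\alpha$. Suppose that the assertion fails for $\kappa_k$-flat pairs $(u^k,l_k)$ with $\kappa_k\to0$. After rotating and passing to a subsequence, $l_k=x_N+c_k\to l$, and $(u^k)$ has a limit $u$ with $\bar u=l^m$.

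On either side of $\{l=0\}$ the Sobolev functions $u_i/l^m$ take only the values $0$ and $1$, so they are constant. The choice of $c_0$ forces $u=F_l$. Since $0\in Z(u^k)$, Lemma \ref{lem:clean} gives $l(0)=0$. As $\delta/\alpha>2$, Lemma \ref{lem:lin} applies to a subsequence and provides a limit $\phi$.

Let $A$ be as in \eqref{taylor} and put $\tilde l_k:=l_k+\kappa_kA/m$. Then $\tilde l_k^m=l_k^m+\kappa_kx_N^{m-1}A+o(\kappa_k)$. Strong convergence gives
\[
\tau^{-m}\|T_\tau(\bar u^k-\tilde l_k^m)\|_{H^m(B_1)}\le\big(\tfrac12\tau^\alpha+o(1)\big)\kappa_k .
\]
Moreover, $|\nabla\tilde l_k|\to1$, the rescaled pairs converge to $(F,x_N)$ in $L^2(B_1)$, and $\kappa_k^{\delta/\alpha}\tau^\delta=(\tau^\alpha\kappa_k)^{\delta/\alpha}$. So the rescaled pairs are $\tau^\alpha\kappa_k$-flat for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix a small $\kappa>0$. By Lemma \ref{lem:lin} with $\kappa_k\equiv1$, the norm $\|\bar u-x_N^m\|_{H^m(B_{3/4})}$ is as small as we wish if $\eps_1$ is small. By Lemma \ref{lem:clean} we may also assume that only $u_1$ is nontrivial in $B_{3/4}\cap\{x_N>\kappa\}$, and only $u_2$ in $B_{3/4}\cap\{x_N<-\kappa\}$. Then $(4^mT_{z,1/4}u,\,x_N+4z_N)$ is $\kappa$-flat for each $z\in Z\cap B_{1/2}$.

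Iterate Lemma \ref{lem:improve} and return to the original variables. With $r_j=\tau^j/4$ we obtain affine functions $l_j$ such that $l_0=x_N$, $|l_j(z)|\le r_j$,
\[
\|l_{j+1}-l_j\|_{L^\infty(B_{r_j}(z))}\le C\kappa r_j^{1+\alpha},\qquad\|T_{z,r_j}(\bar u-l_j^m)\|_{H^m(B_1)}\le C\kappa r_j^{m+\alpha}.
\]
They converge to an affine $l_z$ with $l_z(z)=0$ and $|\nabla(l_z-x_N)|\le C\kappa$, and
\begin{equation}\label{decay}
\|T_{z,r}(\bar u-l_z^m)\|_{H^m(B_1)}\le C\kappa r^{m+\alpha}\qquad\text{for }r\le\tfrac14 .
\end{equation}
This gives the bound for $\cE(z,r)$.

If $z,y\in Z\cap B_{1/2}$ and $r=|z-y|\le\frac18$, then \eqref{decay} gives $|l_z^m-l_y^m|\le C\kappa r^{m+\alpha}$ in $B_r(z)$. Applying $\partial_N^m$ and $\partial_N^{m-1}$ to this polynomial, we obtain
\begin{equation}\label{whitney}
|l_z(y)|\le C\kappa|z-y|^{1+\alpha},\qquad|\nabla l_z-\nabla l_y|\le C\kappa|z-y|^\alpha .
\end{equation}

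Let $x\in B_{1/4}\smallsetminus Z$ and $d=\dist(x,Z)$. If $d\le\frac18$, let $z$ be a nearest point of $Z$. The function $d^{-m}T_{x,d}(\bar u-l_z^m)$ is $O(\kappa d^\alpha)$ in $L^2(B_1)$ by \eqref{decay}, and it is bounded in $C^{m+1}(B_{1/2})$ by (A3). Interpolation gives, for some $c>0$,
\begin{equation}\label{Cm}
|D^m\bar u(x)-D^m(l_z^m)|\le C(\kappa d^\alpha)^c .
\end{equation}
If $d>\frac18$, we get $|D^m\bar u(x)-D^m(x_N^m)|\le C\kappa^c$ in the same way. So $D^m\bar u\ne0$ in $B_{1/4}\smallsetminus Z$, and every point of this set lies in exactly one support. Hence each of its connected subsets lies in a single support.

It follows that every vertical segment crossing $Q$ meets $Z$. By \eqref{whitney} it does so exactly once, and $Z\cap Q$ is a $C^{1,\alpha}$ graph. Only $u_1$ is present above it and only $u_2$ below it. Finally, \eqref{whitney} and \eqref{Cm} show that $D^m\bar u$ extends continuously to $Q$ without zeros. So all points of the graph are nondegenerate.
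\end{proof}

\section{Growth at the free boundary}\label{sec:growth}

Throughout this section, $N=2$ or $m=2$. Put
\[
\gamma_0:=m-\frac N2,\qquad\gamma_*:=\gamma_0+\sqrt{1+\frac{(N-2)^2}4}.
\]
Thus $\gamma_*=m$ if $N=2$, and $\gamma_*=1+\alpha_N$ if $m=2$.

\begin{theorem}\label{thm:growth}
There are $\eps_2>0$ and $C$ such that, if $u\in\cM_{\eps_2}(B_1)$ and $0\in Z(u)$, then
\[
\cE(0,r)\le Cr^{2\gamma_*}\cE(0,1)\qquad\text{for }r\le1.
\]
If $N=2$, then either $0$ is a nondegenerate regular point or $\cE(0,r)=o(r^{2m})$ as $r\to0$.
\end{theorem}

For $\gamma=\gamma_0+s\in(\gamma_0,\gamma_*]$ we write
\[
v(t,\theta):=e^{-\gamma t}u(e^t\theta),\qquad b_j:=2^{2j\gamma}\cE(0,2^{-j}).
\]
With $L:=-\Delta_{\S^{N-1}}$ we have $(-\Delta)^mu=e^{(\gamma-2m)t}P(\gamma+\partial_t)v$, where
\[
P(\tau):=\prod_{j=0}^{m-1}\big(L-(\tau-2j)(\tau-2j+N-2)\big).
\]
On spherical harmonics of degree $k$, and on $e^{ik\theta}$ with $k\in\mathbb Z$ if $N=2$, regrouping the linear factors gives
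\begin{equation}\label{symbol}
P(\gamma_0+z)=\prod_{j=0}^{m-1}(a_j^2-z^2),\qquad a_j:=k+\frac N2-m+2j .
\end{equation}
Define operators of order $m-1$ on the cylinder by
\[
S_\gamma:=\prod_{j=0}^{m-2}(\partial_t-i\partial_\theta+1-m+2j+s)\quad\text{if }N=2,\qquad S_\gamma:=\nabla_{t,\theta}\quad\text{if }N\ge3.
\]
In both cases the solutions of $S_\gamma f=0$ are real analytic. We measure the deviation of $u$ from homogeneity by
\[
\cD_\gamma(r,R):=\int_{\log r}^{\log R}\!\!\int_{\S^{N-1}}|S_\gamma\partial_tv|^2\,d\theta\,dt .
\]
In the next lemma and in Lemma \ref{lem:coerc}, $\mathcal I$ is a compact subset of $(\gamma_0,\gamma_*]$, and the constants depend on it.

\begin{lemma}\label{lem:weiss}
If $u\in\cM_\eps(B_1)$, $\gamma\in\mathcal I$ and $J\ge2$, then
\[
\cD_\gamma(2^{-J},\tfrac12)\le C\Big(b_0+b_J+\eps\sum_{j=0}^J2^{-j\delta}b_j\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi(t)$ equal $1$ for $2^{-J}\le e^t\le\frac12$, have support in $\{2^{-J-1}<e^t<1\}$, and have derivatives bounded independently of $J$. Take
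\[
Y:=\chi(\log|x|)^2\,|x|^{-2s}(x\cdot\nabla-\gamma).
\]
Splitting $Y$ by a dyadic partition of unity and using Lemma \ref{lem:var} at each scale, we get $|I_Y(u)|\le C\eps\sum_{j\le J}2^{-j\delta}b_j$.

Write $P=P(\gamma+\partial_t)$. For an arbitrary smooth map $u$,
\[
I_Y(u)=\iint\chi^2\partial_tv\cdot Pv=\iint\partial_t(\chi v)\cdot P(\chi v)-\iint\big(\chi'v\cdot P(\chi v)+\chi\,\partial_tv\cdot[P,\chi]v\big).
\]
The last integrand has total order at most $2m$ in $v$, and its coefficients are supported in $\supp\chi'$. After integration by parts its integral is bounded by $C(b_0+b_J)$. Lemma \ref{lem:A2} now gives
\[
2s\,\cD_\gamma(2^{-J},\tfrac12)\le-I_Y(u)+C(b_0+b_J).
\]
By density this inequality holds for every $u\in H^m(B_1;\R^\ell)$, and the lemma follows.
\end{proof}

We next classify homogeneous limits. The planar computation is related to the spectral theory of corners \cite{KMR}.

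\begin{lemma}\label{lem:rigid}
Let $(u^k)$ be an approximating sequence with $0\in Z(u^k)$ and limit $u$. Suppose that $u\not\equiv0$ in $B_{1/2}$, and that $u$ satisfies $\cD_\gamma(0,\frac12)=0$ for some $\gamma\in(\gamma_0,\gamma_*]$. Then $N=2$ and $\gamma=m$. Moreover, up to a rotation, a permutation and changes of sign, $u=cF$ in $B_{1/2}$ with $c>0$.
\end{lemma}

\begin{proof}
We work in $B_{1/2}$. By Lemma \ref{lem:clean}, at least two components are nontrivial. So each analytic function $\partial_tv_i$ vanishes on a set of positive measure, hence identically. Thus $u=r^\gamma v(\theta)$ with $v\in H^m(\S^{N-1};\Sigma)$.

For $\eta\ge0$, Lemma \ref{lem:var} and \eqref{IY} give
\begin{equation}\label{defect}
I_\eta(u_i)=-\lim_{k\to\infty}\int\eta|D^m(u_i^k-u_i)|^2\le0 .
\end{equation}
Taking $\eta$ radial and supported away from the origin, we obtain
\begin{equation}\label{neg}
\langle P(\gamma)v_i,v_i\rangle\le0\qquad\text{for each }i,
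\end{equation}
where the brackets denote the duality pairing on the sphere.

\emph{The case $N\ge3$, $m=2$.} Some $f=v_i\neq0$ vanishes on at least half of the sphere. By spherical symmetrization \cite{FH}, every $g\in H^1(\S^{N-1})$ that vanishes on at least half of the sphere satisfies $\langle Lg,g\rangle\ge(N-1)\int g^2$. We apply this to $f$ and to the restrictions of $\partial_jU$, where $U:=r^2f(\theta)$. As $\nabla U$ is homogeneous of degree one, we get $\int_{\S^{N-1}}|D^2U|^2\ge N\int_{\S^{N-1}}|\nabla U|^2$. Polar coordinates and Bochner's formula give
\[
\int_{\S^{N-1}}|\nabla U|^2=\langle(L+4)f,f\rangle,\qquad\int_{\S^{N-1}}|D^2U|^2=\langle(L^2-NL+4N)f,f\rangle .
\]
Hence $\langle L(L-2N)f,f\rangle\ge0$. But
\[
P(\gamma)=L(L-2N)+2c(L-N+2)+c^2,\qquad c:=(2-\gamma)(N-2+\gamma)>0 .
\]
So $\langle P(\gamma)f,f\rangle>0$, which contradicts \eqref{neg}.

\emph{The case $N=2$.} Let $O_i\subset\S^1$ be the sets \eqref{jets} for $v$. The form in \eqref{neg} is local, so it is the sum of the contributions of the arcs that make up $O_i$.

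Consider such an arc, of length at most $\pi$, starting at $\theta_0$. Extend the restriction of $v_i$ to this arc by zero to $(\theta_0,\theta_0+\pi)$, and then to the circle by the rule $f(\theta+\pi)=(-1)^mf(\theta)$. Then $f\in H^m(\S^1)$, and $f$ contains only frequencies $k\equiv m\pmod2$. For these frequencies all $a_j$ in \eqref{symbol} are odd integers. As $s\le1$, we get $\prod_j(a_j^2-s^2)\ge0$, with equality only if $s=1$ and $|k|\le m$. So the contribution of the arc is nonnegative. If it is zero, then $\gamma=m$ and $r^mf$ is a homogeneous polynomial of degree $m$ that vanishes to order $m$ on a line. In that case $f=c\sin^m(\theta-\theta_0)$ and the arc has length $\pi$.

At most one of all the arcs is longer than $\pi$. So some nontrivial component has no such arc. By \eqref{neg}, $\gamma=m$ and this component has an arc of length exactly $\pi$. Then no arc is longer than $\pi$, and the same argument applies to every component. After a rotation and a permutation,
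\[
u=(c_1x_2^m\one_{\{x_2>0\}},\,c_2x_2^m\one_{\{x_2<0\}},\,0,\dots,0),\qquad c_1c_2\ne0 .
\]
For this map $I_\eta(u_i)=0$. By \eqref{defect}, $u^k\to u$ strongly in $H^m_{\rm loc}(B_{1/2})$, and so $I_Y(u)=0$ for all $Y$ supported in $B_{1/2}$. For $Y=\zeta\partial_2$, integration by parts in the two half-planes gives
\[
0=I_Y(u)=\tfrac12(m!)^2(c_2^2-c_1^2)\int\zeta(x_1,0)\,dx_1 .
\]
Hence $|c_1|=|c_2|$.
\end{proof}

\begin{lemma}\label{lem:coerc}
There is an integer $K\ge2$ such that, if $\gamma\in\mathcal I$, $u\in\cM_{1/K}(B_1)$ and $0\in Z(u)$, then one of the following holds:
\begin{itemize}
\item[$(i)$] $b_2\le\frac12b_0+K\cD_\gamma(2^{-K},\frac12)$;
\item[$(ii)$] $0$ is a nondegenerate regular point, and $\cE(0,r)\le Kr^{2m}\cE(0,1)$ for $r\le1$.
\end{itemize}
If $m\notin\mathcal I$, then $K$ can be chosen so that $(i)$ always holds.
\end{lemma}

\begin{proof}
Take counterexamples $u^k$ for $K=k$, with exponents $\gamma_k\to\gamma\in\mathcal I$ and with $b_0=1$. Since $(i)$ fails, $\frac12<b_2\le C$ and $\cD_{\gamma_k}(2^{-k},\frac12)\to0$. By (A1), a subsequence has a limit that is nontrivial in $B_{1/2}$. By lower semicontinuity this limit satisfies $\cD_\gamma(0,\frac12)=0$. Lemma \ref{lem:rigid} gives $\gamma=m$, which is a contradiction if $m\notin\mathcal I$. Otherwise the limit is $cF$, up to the symmetries of the class. Theorem \ref{thm:flat}, applied to $c^{-1}2^mT_{1/2}u^k$, then gives $(ii)$ for large $k$.
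\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Suppose that alternative $(i)$ holds for $T_{2^{-j}}u$ for all $j<J$, that is,
\[
b_{j+2}\le\tfrac12b_j+K\cD_\gamma(2^{-j-K},2^{-j-1}).
\]
Adding these inequalities and using $b_1\le Cb_0$, we obtain
\begin{equation}\label{sum}
\sum_{j\le J}b_j\le Cb_0+2K^2\cD_\gamma(0,\tfrac12).
\end{equation}

\emph{Step 1.} Let $\gamma_1\in(\gamma_0,\gamma_*]$ with $\gamma_1<m$. We show that there are $\eps$ and $C$, depending on $\gamma_1$, such that
\begin{equation}\label{sub}
\cE(0,r)\le Cr^{2\gamma_1}\cE(0,1)\qquad\text{if }u\in\cM_\eps(B_1),\ 0\in Z(u),\ r\le1 .
\end{equation}
Choose $\gamma_0<\gamma'<\min\{\gamma_0+\sigma,\gamma_1\}$ and let $\mathcal I=[\gamma',\gamma_1]$. By Lemma \ref{lem:hole}, $\sum_jb_j<\infty$ for $\gamma=\gamma'$.

Suppose that this series converges for some $\gamma\in\mathcal I$. Lemma \ref{lem:weiss} gives $\cD_\gamma(0,\frac12)\le C(b_0+\eps\sum_jb_j)$. If $\eps$ is small, \eqref{sum} then yields $\sum_jb_j\le C_2b_0$, where $C_2>1$ and $\eps$ do not depend on $\gamma\in\mathcal I$. The same estimate holds for $T_{2^{-h}}u$, so $\sum_{j\ge h}b_j\le C_2b_h$ for every $h$. Therefore
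\[
b_j\le C_2(1-1/C_2)^jb_0 .
\]
So the series still converges when $\gamma$ is increased by a fixed positive amount. After finitely many steps we reach $\gamma_1$, which proves \eqref{sub}. If $N\ge3$, we take $\gamma_1=\gamma_*$, and the theorem is proved.

\emph{Step 2.} Let $N=2$, and let $\eps_2$ be so small that \eqref{sub} holds with $\gamma_1=m-\frac14\min\{\delta,1\}$. Then $\sum_j2^{-j\delta}b_j\le Cb_0$, uniformly for $\gamma\in[\gamma_1,m]$. Since $T_ru\in\cM_{\eps_2r^\delta}(B_1)$, Step 1 applies at small scales with every exponent below $m$. So $b_J\to0$ for each $\gamma<m$. Lemma \ref{lem:weiss} gives $\cD_\gamma(0,\frac12)\le Cb_0$, uniformly for $\gamma\in[\gamma_1,m)$. By Fatou's lemma,
\[
\cD_m(0,\tfrac12)\le Cb_0 .
\]
Now take $\gamma=m$ and $\mathcal I=\{m\}$, and assume $\eps_2\le1/K$. If $(i)$ holds at every dyadic scale, then \eqref{sum} gives $\sum_jb_j\le Cb_0$. So $b_j\le Cb_0$ and $b_j\to0$. Otherwise let $2^{-J}$ be the first scale at which $(i)$ fails. By \eqref{sum}, $b_j\le Cb_0$ for $j\le J$. By $(ii)$, $b_j\le Kb_J$ for $j\ge J$, and $0$ is a nondegenerate regular point.
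\end{proof}

\begin{corollary}\label{cor:reg}
Let $u\in\cM_{\eps_0}(U)$. If $m=2$, then $u\in C^{1,\alpha_N}_{\rm loc}(U)$. If $N=2$, then statements $(a)$, $(b)$ and $(c)$ of Theorem \ref{thm:plane} hold in $U$.
\end{corollary}

\begin{proof}
As $\delta>0$, Theorem \ref{thm:growth} applies in all small balls centered on $Z$. Together with (A3) it gives $|D^ju|\le Cd^{\gamma_*-j}$ for $j\le m$ at points outside $Z$ that are close to $Z$, locally uniformly in $U$. Since $u=0$ a.e. on $Z$, we obtain the asserted regularity of $u$.

Let $N=2$, and suppose that $z\in Z$ is not a nondegenerate regular point. For small $r$ and $x\in B_{r/4}(z)\smallsetminus Z$, let $y\in Z$ be nearest to $x$ and put $d=|x-y|$. Then
\[
|D^mu(x)|^2\le Cd^{-2m}\cE(y,2d)\le Cr^{-2m}\cE(y,r/2)\le Cr^{-2m}\cE(z,r),
\]
and the last quantity tends to zero with $r$. So the restriction of $|D^mu|$ to the dense set $U\smallsetminus Z$ has limit $0$ at $z$. At nondegenerate regular points it has a positive limit. Hence it has a continuous extension $p$ to $U$. The regular points form a null set, and $D^mu=0$ a.e. on $Z$, so $p=|D^mu|$ a.e.
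\end{proof}

\section{Optimal partitions and limiting profiles}\label{sec:appl}

To verify (A2) in a ball $B=B_r(x)$, it suffices to consider competitors $\tilde u$ with $E(\tilde u;B)\le E(u;B)$. For these, Poincar\'e's inequality for $\tilde u-u$ gives
\begin{equation}\label{comp}
\|T_{x,r}\tilde u\|_{H^m(B_1)}^2\le C\cE(x,r),\qquad\|\tilde u\|_{H^m(B)}\le C\|u\|_{H^m(B)}\qquad(r\le1).
\end{equation}

\begin{proposition}\label{prop:exist}
Problem \eqref{op} has a solution. If $u$ consists of normalized first eigenfunctions of any solution, then the cells $\Omega_i$ form an optimal partition with the same eigenfunctions, and $Z=\Omega\cap\bigcup_i\partial\Omega_i$. Moreover, for each $\eps\in(0,1]$, we have $T_{x,r}u\in\cM_\eps(B_1)$ for all sufficiently small balls $B_r(x)\subset\Omega$, with $\delta=m$ and $\Lambda=\Lambda(m,N,\ell)$.
\end{proposition}

\begin{proof}
By Rellich's theorem, the functional $\mathcal J(u):=\sum_iE(u_i;\Omega)/\|u_i\|^2_{L^2}$ attains its minimum $c$ among the maps $u\in H_0^m(\Omega;\Sigma)$ whose components are all nontrivial. Clearly $c$ is at most the infimum \eqref{op}. Let $u$ be any minimizer with $\|u_i\|_{L^2}=1$, and put $\lambda_i:=E(u_i;\Omega)$.

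The identity
\[
\int D^mu_i\cdot D^m\varphi=\lambda_i\int u_i\varphi
\]
holds for $\varphi=\eta u_i$ with $\eta\in C_c^\infty(\Omega)$. It also holds for all test functions supported where the other components vanish. The first choice is all that the usual proof of Caccioppoli's inequality needs, and it gives (A1) in small balls. The second gives $(-\Delta)^mu_i=\lambda_iu_i$ in $\Omega\smallsetminus Z$, and hence (A3) in small balls.

For a competitor as in \eqref{comp} we have $|\|\tilde u_i\|_{L^2}^2-1|\le Cr^N\cE(x,r)$. Here $r^N\cE(x,r)\le\|u\|^2_{H^m(B)}$, which tends to zero with $r$, uniformly in $x$. So $\mathcal J(u)\le\mathcal J(\tilde u)$ gives
\[
E(u;B)\le E(\tilde u;B)+Cr^N\cE(x,r).
\]
After rescaling to $B_1$ the error is $Cr^{2m}\cE(x,r)$. This proves the last assertion for $u$.

The components are analytic in $\Omega\smallsetminus Z$. So the sets $\Omega_i$ are disjoint, open, and relatively closed in $\Omega\smallsetminus Z$. Since $u=0$ a.e. on $Z$, it follows that $Z=\Omega\cap\bigcup_i\partial\Omega_i$. Let $\eta_r$ vanish on $\{d<r/2\}$, equal $1$ on $\{d\geq r\}$, and satisfy $|D^j\eta_r|\le Cr^{-j}$. For $\chi\in C_c^\infty(\Omega)$, the function $\eta_r\chi u_i$ has compact support in $\Omega_i$, and it converges to $\chi u_i$ in $H^m$ by \eqref{hardy}. By Hardy's inequality in the Lipschitz domain $\Omega$, $u_i$ is a limit of functions $\chi u_i$. Thus $u_i\in H^m_0(\Omega_i)$.

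Consequently $\sum_i\lambda(\Omega_i)\le\sum_i\lambda_i=c$. So $c$ equals the infimum \eqref{op}, the cells form an optimal partition, and $u_i$ is a first eigenfunction of $\Omega_i$. Finally, as the two infima agree, the eigenfunctions of any optimal partition minimize $\mathcal J$, and everything above applies to them.
\end{proof}

Theorem \ref{thm:plane}$(a)$--$(c)$ and Theorem \ref{thm:all} now follow from Corollary \ref{cor:reg} and Theorem \ref{thm:flat}. As $\delta=m\ge2$, every $\alpha<1$ is allowed.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $v$ be the minimizer represented by $u$. We work in a small disc compactly contained in $\cT$, where $u\in H^m$ is bounded. On invariant functions $\Delta_{\S^n}$ acts as $\Delta_{\S^2}$ plus a smooth first-order operator, and our coordinates are conformal. So, if one of its arguments is supported over the disc, the scalar product associated with $\|\cdot\|_*$ has the form
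\[
\int a\,D^mf\cdot D^mg+\mathcal B(f,g).
\]
Here $a>0$ is smooth, and $\mathcal B$ is symmetric with smooth coefficients, of order at most $m$ in each argument and of total order less than $2m$.

Put $A_i=\|v_i\|_*^2$ and $M_i=\int|v_i|^q$. Rescaling each component shows that $v$ minimizes
\[
\sum_i\Phi(A_i,M_i),\qquad\Phi(A,M):=\tfrac mnA^{\frac n{2m}}M^{1-\frac n{2m}},
\]
among invariant $\Sigma$-valued maps whose components are all nontrivial. The variations used in Proposition \ref{prop:exist} give the same two kinds of identities, now for a linear elliptic operator with smooth coefficients and the bounded potential $|u_i|^{q-2}$. They imply (A1). They also imply (A3), since $W^{2m,3}\subset C^{m+1}$ in the plane.

Take a competitor as in \eqref{comp}. It is uniformly bounded, by Sobolev's inequality for $\tilde u-u$. Put $H:=r^{2-2m}\cE(x,r)$. The corresponding quantities $\tilde A_i,\tilde M_i$ satisfy
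\[
\sum_i(\tilde A_i-A_i)=a(x)\big(E(\tilde u;B)-E(u;B)\big)+O(rH),
\]
\[
|\tilde M_i-M_i|\le C\min\{r^2,r^{2m}H\},\qquad|\tilde A_i-A_i|\le C\|u\|_{H^m(B)}^2\le C\min\{H,\,E(u;B)+r\}.
\]
In the last step we used $u\in W^{m-1,4}$. As $A_i=M_i$, we have $\partial_A\Phi(A_i,M_i)=\frac12$ for every $i$. Taylor's formula and minimality give
\begin{equation}\label{almost}
E(u;B)\le E(\tilde u;B)+C\big(r+E(u;B)\big)H .
\end{equation}
So, in a sufficiently small disc, $u$ belongs to $\cM_{\eps_0}$ with $\delta=0$, and Lemma \ref{lem:hole} applies.

We claim that $E(u;B_r(x))\le Cr^{2\sigma}$ locally uniformly. If $d(x)\le2r$, this follows from Lemma \ref{lem:hole} at a nearest point of $Z$. Otherwise, Lemma \ref{lem:hole} and (A3) give $|D^mu|\le C(1+d(x)^{\sigma-1})\le Cr^{\sigma-1}$ in $B_r(x)$, and the claim follows again. Inserting it in \eqref{almost}, we see that the rescalings of $u$ to small discs belong to $\cM_{\eps_0}(B_1)$ with $\delta=\sigma>0$. Corollary \ref{cor:reg} completes the proof.
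\end{proof}

\section{Degenerate interfaces of clamped plates}\label{sec:deg}

Let $m=N=2$, and let $u$ be as in Theorem \ref{thm:plane}. Local minimality does not prevent $p$ from vanishing along a whole interface. For instance, $(x_2^3\one_{\{x_2>0\}},x_2^3\one_{\{x_2<0\}})$ minimizes $E$ among $\Sigma$-valued maps with its boundary values, because the sum of its components is biharmonic. We reduce this situation to the following second-order result.

\begin{theorem}[{\cite[Theorem 1.1 and Section 8.2]{TT}}]\label{thm:TT}
Let $B\subset\R^2$ be a disc. Let $G_a\in H^1(B)$ be finitely many nonnegative, bounded and continuous functions, not all zero, with $G_aG_b=0$ for $a\ne b$. Suppose that, for some linear functions $f_a$ and every $a$,
\[
-\Delta G_a\le f_a(G_a),\qquad-\Delta\Big(G_a-\sum_{b\ne a}G_b\Big)\ge f_a(G_a)-\sum_{b\ne a}f_b(G_b).
\]
Then, outside a locally finite set, their common zero set is locally a curve of class $C^{1,\alpha}$ for every $\alpha<1$.
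\end{theorem}

The reflection law for a degenerate interface comes from the third variation.

\begin{lemma}\label{lem:third}
Let $W=(c_1x_2^3\one_{\{x_2>0\}},c_2x_2^3\one_{\{x_2<0\}},0,\dots,0)$ with $c_1,c_2>0$. If an approximating sequence $(w^k)$ converges to $W$ strongly in $H^2(B_1)$, then $c_1=c_2$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_1)$ and let $|t|$ be small. Put $D^\pm:=B_1\cap\{\pm(x_2-t\zeta)>0\}$ and
\[
f:=(x_2-t\zeta)^2(x_2+2t\zeta)=x_2^3-3t^2\zeta^2x_2+2t^3\zeta^3,\qquad W^t:=(c_1f\one_{D^+},c_2f\one_{D^-},0,\dots,0).
\]
Let $\Psi(x):=(x_1,x_2-t\zeta(x))$. The first two components of $W^t-W\circ\Psi$ belong to $H_0^2(D^+)$ and $H_0^2(D^-)$. Approximate this difference by $\varphi=(\varphi_1,\varphi_2,0,\dots,0)$ with $\varphi_1\in C_c^\infty(D^+)$ and $\varphi_2\in C_c^\infty(D^-)$. As $w^k\to W$ uniformly, $w^k\circ\Psi+\varphi$ takes values in $\Sigma$ for large $k$. Using it in (A2) and passing to the limit, first in $k$ and then in $\varphi$, we get $E(W;B_1)\le E(W^t;B_1)$. Since $W^t-W\in H_0^2(B_1)$, this is equivalent to $\int|\Delta W|^2\le\int|\Delta W^t|^2$.

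Put $\psi:=f-x_2^3$, which is $O(t^2)$ in $C^2$, and $\vartheta:=\int\zeta(x_1,0)^3dx_1$. The common boundary of $D^\pm$ is a graph $x_2=t\zeta(x_1,0)+O(t^2)$. Green's formula gives $\int_{\{x_2>0\}}x_2\Delta\psi=\int\psi(x_1,0)\,dx_1=2t^3\vartheta$. Therefore
\[
\int_{D^+}|6x_2+\Delta\psi|^2-\int_{B_1\cap\{x_2>0\}}|6x_2|^2=-12t^3\vartheta+24t^3\vartheta+O(t^4).
\]
On $D^-$ the signs are reversed. Hence $12(c_1^2-c_2^2)t^3\vartheta+O(t^4)\ge0$ for both signs of $t$, and $c_1=c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}$(d)$]
The set of regular points is relatively open by definition. Let $B\Subset\Omega$ be a disc centered on $Z$. We must find a regular point in $B$. By $(c)$ we may assume that $p=0$ on $Z\cap B$. Then $u\in C^2(B)$, and $D^2u=0$ on $Z\cap B$.

\emph{Step 1: a second-order system.} The functions $g_i:=\Delta u_i+\sqrt{\lambda_i}\,u_i$ are continuous in $B$. Each $g_i$ vanishes outside $\Omega_i$ and solves $\Delta g_i=\sqrt{\lambda_i}\,g_i$ in $B\smallsetminus Z$. They are not all zero, since otherwise all the $u_i$ would be analytic in $B$ and at most one could be nontrivial there.

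List the $2\ell$ functions $g_i^\pm$ as $G_a$, and let $\kappa_a$ be the corresponding number $\sqrt{\lambda_i}$. Then $G_aG_b=0$ for $a\ne b$. Applying Kato's inequality to $(G_a-t)^+$ and letting $t\downarrow0$, we see that
\[
\mu_a:=\Delta G_a-\kappa_aG_a
\]
is a nonnegative measure. In particular $G_a$ is subharmonic and lies in $H^1_{\rm loc}(B)$. Put $\mu:=\sum_a\mu_a$ and $\beta_a:=d\mu_a/d\mu$. We claim that
\begin{equation}\label{half}
\beta_a\le\tfrac12\qquad\mu\text{-a.e., for every }a.
\end{equation}
In $B\smallsetminus Z$ this holds because $g_i^+$ and $g_i^-$ give the same measure.

\emph{Step 2: blow-up.} By the differentiation theorem for measures, $\mu$-almost every $z\in Z\cap B$ is a $\mu$-Lebesgue point of all the $\beta_a$ and satisfies $\liminf_{r\to0}r^{-2}\mu(B_r(z))>0$. Fix such a point and write $\beta_a=\beta_a(z)$, so that $\sum_a\beta_a=1$.

Testing with a cutoff function gives $\mu(B_{r/2}(z))\le Cr^{-2}\cE(z,r)^{1/2}$. Hence $\cE(z,r)\ge cr^8$ for small $r$. So there are $r_k\to0$ with $\cE(z,r_k)\le2^9\cE(z,r_k/2)$. A subsequence of
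\[
w^k:=\cE(z,r_k)^{-1/2}\,T_{z,r_k}u
\]
is an approximating sequence. Its limit $w$ is nonzero by (A1), and it has at least two nontrivial components by Lemma \ref{lem:clean}.

The rescalings $(\Delta w_i^k+r_k^2\sqrt{\lambda_i}\,w_i^k)^\pm$ of the $G_a$ are nonnegative, subharmonic and bounded in $L^2(B_1)$. So they are bounded in $H^1_{\rm loc}$, and their Laplacians are locally bounded measures. Along a subsequence they converge in $L^2_{\rm loc}$ to functions $h_a$, which are the functions $(\Delta w_i)^\pm$. In particular $w^k\to w$ strongly in $H^2_{\rm loc}(B_1)$. Since $z$ is a Lebesgue point, there is a measure $\mu_\infty$ such that
\begin{equation}\label{prop}
\Delta h_a=\beta_a\mu_\infty\quad\text{in }B_1,\qquad h_ah_b=0\quad\text{for }a\ne b.
\end{equation}

\emph{Step 3: proof of \eqref{half}.} The map $w$ is continuous and has two nontrivial components. So each $w_i$, and hence each $h_a$, vanishes on a nonempty open set. None of them can then be harmonic unless it is zero. Thus there are nonzero $h_a$ and $h_b$ that come from different components, say $w_1$ and $w_2$. Moreover, $\beta_a,\beta_b>0$ and $\mu_\infty\ne0$.

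By \eqref{prop}, $h:=h_a/\beta_a-h_b/\beta_b$ is harmonic and changes sign. So $h\ne0$ a.e., and all the other $h_c$ vanish. It follows that $\beta_c=0$ for $c\ne a,b$, and that $w_i=0$ for $i\ge3$. After changing signs of components,
\[
\Delta w_1=\beta_ah\one_{\{h>0\}},\qquad\Delta w_2=\beta_bh\one_{\{h<0\}}.
\]
Then $w_2\ne0$ a.e. in $\{h<0\}$, so $w_1=0$ there. Likewise $w_2=0$ in $\{h>0\}$.

Choose $y$ with $h(y)=0$ and $\nabla h(y)\ne0$, and rotate so that $\nabla h(y)$ points in the positive $x_2$-direction. Near $y$, the functions $w_1$ and $w_2$ have zero Cauchy data on the smooth curve $\{h=0\}$, and they are smooth up to it from their respective sides. Their equations and Taylor's formula give
\[
\frac{6}{|\nabla h(y)|\,r^{3}}\,T_{y,r}w\to\big(\beta_ax_2^3\one_{\{x_2>0\}},\,\beta_bx_2^3\one_{\{x_2<0\}},\,0,\dots,0\big)\quad\text{in }H^2(B_1)\text{ as }r\to0 .
\]
By a diagonal argument, this map is the strong limit in $H^2(B_1)$ of an approximating sequence. Lemma \ref{lem:third} gives $\beta_a=\beta_b=\frac12$, which proves \eqref{half}.

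\emph{Step 4: conclusion.} By \eqref{half}, $0\le\mu_a\le\sum_{b\ne a}\mu_b$. So Theorem \ref{thm:TT} applies, with $f_a(t)=-\kappa_at$, in a slightly smaller concentric disc. The common zero set of the $G_a$ contains $Z\cap B$.

By analyticity, a connected open set that misses $Z$ carries at most one component of $u$. In particular $Z$ has no isolated points. Hence there is $z\in Z\cap B$ near which the common zero set is a $C^{1,\alpha}$ arc. Each side of this arc misses $Z$, so it carries at most one component. As $z\in Z$, the two sides carry two different components, and by analyticity their supports are the two closed sides. Thus $Z$ coincides with the arc near $z$, and $z$ is regular.
\end{proof}

\appendix
\section{Auxiliary results}

Let $\mathcal W$ be the space of functions in $H^m_{\rm loc}(B_1)$ that satisfy the first line of \eqref{lin}.

\begin{lemma}\label{lem:A1}
Let $\phi$ solve \eqref{lin}. Then $\int D^m\phi\cdot D^m\varphi=0$ for every $\varphi\in\mathcal W$ with compact support. Moreover, $\phi\in C^{m,1}_{\rm loc}(B_1)$ and $\|\phi\|_{C^{m,1}(B_{1/2})}\le C\|\phi\|_{H^m(B_{3/4})}$. The Taylor polynomial of degree $m$ of $\phi$ at $0$ has the form $x_N^{m-1}A$ with $A$ affine.
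\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal W$ have compact support. After mollifying in $x'$, we may assume that the trace of $\partial_N^{m-1}\varphi$ on $\{x_N=0\}$ is smooth. Subtracting a suitable function $x_N^{m-1}\zeta$, we are left with a function that lies in $H_0^m$ of each half-ball. So $\varphi$ is a limit in $H^m$ of functions $x_N^{m-1}\zeta$ supported in a fixed compact set. This proves the first assertion.

The conditions defining $\mathcal W$ are preserved by tangential translations and by multiplication by smooth functions. So difference quotients show that all tangential derivatives of $\phi$ belong to $H^m_{\rm loc}$, with estimates. Thus $\phi$ is $m$-harmonic in each half-ball and has smooth Dirichlet data on $\{x_N=0\}$. It is therefore smooth up to the hyperplane from both sides, again with estimates.

Among the derivatives of order at most $m$, only $\partial_N^m\phi$ could jump. Test with $\zeta(x')x_N^{m-1}\chi(x_N/\tau)$, where $\chi$ is a cutoff function equal to $1$ near $0$, and let $\tau\to0$. This gives
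\[
(m-1)!\int\zeta(x')\big(\partial_N^m\phi(x',0^-)-\partial_N^m\phi(x',0^+)\big)dx'=0 .
\]
So there is no jump, and $\phi\in C^{m,1}_{\rm loc}$. The form of the Taylor polynomial follows from $\phi\in\mathcal W$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $N=2$ or $m=2$, and let $\gamma=\gamma_0+s\in(\gamma_0,\gamma_*]$. For every real $f\in C_c^\infty(\R\times\S^{N-1})$,
\[
-\iint\partial_tf\,P(\gamma+\partial_t)f\ \ge\ 2s\iint|S_\gamma\partial_tf|^2 .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$, with dual variable $\xi$, and expand in spherical harmonics. The left-hand side is the quadratic form with multiplier $-\xi\im P(\gamma+i\xi)$.

Let $N=2$, so that $0<s\le1$. By \eqref{symbol}, $P(\gamma+i\xi)=\overline{P_-}\,P_+$, where $P_\pm:=\prod_{j}(a_j\pm s+i\xi)$. Since $a_h-a_j=2(h-j)$, the partial fraction expansion in the variable $i\xi$ is
\[
\frac{P_-}{P_+}=1-\sum_{j=0}^{m-1}\frac{\rho_j}{a_j+s+i\xi},\qquad\rho_j=2s\prod_{h\ne j}\Big(1-\frac s{h-j}\Big).
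\]
All the $\rho_j$ are nonnegative, and $\rho_{m-1}\ge2s$. Therefore
\[
-\xi\im P(\gamma+i\xi)=\xi|P_+|^2\im\frac{P_-}{P_+}=\xi^2\sum_{j}\rho_j\prod_{h\ne j}|a_h+s+i\xi|^2\ge2s\,\xi^2\prod_{h=0}^{m-2}|a_h+s+i\xi|^2 .
\]
The last product is the squared modulus of the symbol of $S_\gamma$.

Let $m=2$ and $N\ge3$. Then \eqref{symbol} gives
\[
-\xi\im P(\gamma+i\xi)=4s\xi^2\Big(\xi^2+\frac{a_0^2+a_1^2}2-s^2\Big)=4s\xi^2\Big(\xi^2+k(k+N-2)+(\gamma_*-\gamma_0)^2-s^2\Big).
\]
This is at least $4s\xi^2\big(\xi^2+k(k+N-2)\big)$, as required.
\end{proof}

\end{document}
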